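# Generic Structural Stability for Riemann Solutions with Viscous Shock Profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that structural stability is generic for the Riemann problem for $n\times n$ systems of conservation laws when shocks are required to have traveling wave profiles. For a generic flux and almost every pair of left and right states, every Riemann solution with strictly hyperbolic, linearly stable states has finitely many waves. It persists, with the same wave structure, under perturbations of the states and $C^2$ perturbations of the flux. The waves may have any amplitude, genuine nonlinearity is not assumed, and undercompressive and sonic shocks are included. The regularization is fixed, and may be a viscosity or a parabolic term of higher order. Thus the nondegeneracy conditions of the Schecter–Marchesin–Plohr theory hold generically, for any number $n\ge2$ of equations. For systems with a convex entropy, we show that a compact strictly hyperbolic region generically contains only finitely many solutions, and that perturbations create no new ones. Without these hypotheses, we exhibit an open set of $2\times2$ problems with infinitely many solutions.

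## 1. Introduction

This paper studies the Riemann problem when a shock is admitted only if it has a traveling wave profile for a given regularization. We ask whether the sequence of waves in a solution survives small changes in the flux and the data, and we show that generically it does. The traveling wave criterion is needed when the Lax inequalities [14] miss the relevant shocks. It produces the transitional shocks of non-strictly hyperbolic systems [12] and the undercompressive shocks of thin films with surface tension [2].

The closest earlier work is that of Schecter, Marchesin, and Plohr [20]. For two conservation laws with the identity viscosity, and solutions with strictly hyperbolic states, they proved that a solution is structurally stable if its waves obey a counting rule and a list of nondegeneracy conditions. The codimension-one failures are classified in [21], and conditions of the same kind are hypotheses in work on the Dafermos regularization [15, 19]. These conditions involve the unknown intermediate states and the global phase portraits of the traveling wave equations. To our knowledge, it has remained open whether they hold generically, even for $n=2$.

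Tan and Bertozzi proved genericity for the Lax criterion, first for $2\times2$ systems [22] and then for $n$-wave solutions of $n\times n$ systems [23]. They assume strict hyperbolicity, genuine nonlinearity, and a regularity condition on the Hugoniot loci, and they use no regularization. The conclusion of [22] names composite waves, undercompressive shocks, and fourth-order regularizations as lying beyond that method.

Other related results concern small waves or a single wave. Iguchi and LeFloch [11] and Glass and LeFloch [6] introduced a generic nondegeneracy condition on the flux, under which small Riemann data are resolved by finitely many waves. The decomposition of self-similar solutions into constants, rarefactions, and jumps is studied in [3, 18]. Generic transversality of traveling fronts is known for reaction–diffusion gradient systems [13]. Like that work, we follow the Kupka–Smale strategy of perturbing the equation near one point of a connecting orbit.

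We consider the problem
$$u_t+f(u)_x=0,\qquad u(x,0)=\begin{cases}u_l,&x<0,\\u_r,&x>0,\end{cases}\tag{1.1}$$
with $u$ in an open set $U\subset\mathbb R^n$, $n\ge2$, and the regularization
$$u_t+f(u)_x=\partial_x\Big(\sum_{i=1}^m\varepsilon^iB_i(u)\,\partial_x^iu\Big).\tag{1.2}$$
The smooth matrix functions $B_i$ are fixed throughout. Our assumptions are as follows.

1. **Parabolicity.** The order $m$ is odd, and the eigenvalues of $(-1)^{(m-1)/2}B_m(u)$ have positive real part for all $u\in U$.
2. **Strict hyperbolicity.** At each state $u$ of a solution, $Df(u)$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. We write $r_k$ for unit right eigenvectors and $l_k$ for left eigenvectors with $l_kr_k=1$.
3. **Stability** (Majda and Pego [16]). At each such state, $l_kB_1r_k>0$ for all $k$, and $Df-\sum_i(\mathrm i\kappa)^iB_i$ has no real eigenvalue for real $\kappa\ne0$.

Let $\Omega(f)$ be the set of states satisfying 2 and 3. The last condition holds automatically for large and for small $\kappa\neq0$, locally uniformly, so $u\in\Omega(f)$ is an open condition on $(f,u)$. For the regularizations $\varepsilon u_{xx}$ and $\varepsilon u_{xx}-\varepsilon^3u_{xxxx}$, the set $\Omega(f)$ is the whole strictly hyperbolic region. The system may change type elsewhere, and profiles may leave $\Omega(f)$.

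The flux ranges over one of two Fréchet spaces $\mathcal F$, with the topology of locally uniform convergence of all derivatives.

- **(F1)** $\mathcal F=C^\infty(U;\mathbb R^n)$.
- **(F2)** $U$ is convex, $m=1$, and $\eta$ is a fixed smooth function such that $\eta''$ and the symmetric part of $\eta''B_1$ are positive definite. Then $\mathcal F$ consists of the smooth fluxes for which $\eta$ is an entropy, that is, $\eta''Df$ is symmetric. Here too $\Omega(f)$ is the strictly hyperbolic region.

Our main result, Theorem 3.5, says that for a generic $f\in\mathcal F$ and almost every $(u_l,u_r)$, *every* Riemann solution is structurally stable. Some fluxes must be excluded. For example, a decoupled system containing a scalar flux whose convex envelope has infinitely many linear pieces can have solutions with infinitely many waves for an open set of data.

The main difficulty is that one function $f$ controls all the waves at once. Waves may accumulate, overlap in state space, or return to an earlier state, so they cannot simply be perturbed one at a time. We exclude accumulation by a reduction to one dimension. We then show that generically every profile has an arc that meets no other wave, and we use this to prove that the equations of the whole solution are independent.

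Section 2 defines Riemann solutions, and Section 3 states the results. Section 4 proves that nondegenerate solutions are stable, and Section 5 proves that nondegeneracy is generic. Section 6 treats systems with a convex entropy, and Section 7 constructs problems with infinitely many solutions. Section 8 lists open questions. The technical lemmas are proved in Appendices A and B.

## 2. Preliminaries

A state $u\in\Omega(f)$ is **sonic** for the speed $s$ if $s$ is an eigenvalue of $Df(u)$. We put
$$n^-(u,s)=\#\{k:\lambda_k(u)<s\},\qquad n^+(u,s)=\#\{k:\lambda_k(u)\le s\}.$$

### 2.1. Shocks

A traveling wave $\phi((x-st)/\varepsilon)$ of (1.2) solves
$$\sum_{i=1}^mB_i(\phi)\phi^{(i)}=f(\phi)-s\phi-c\tag{2.1}$$
for some $c\in\mathbb R^n$. We write this as $y'=X(y)$ for $y=(\phi,\dots,\phi^{(m-1)})$, and identify a state $u$ with $(u,0,\dots,0)$. A **profile** is an orbit joining two distinct equilibria, $y(-\infty)=u_-$ and $y(+\infty)=u_+$. A **shock** is a jump together with a profile. A shock with non-sonic ends is Lax, undercompressive, or overcompressive according as $n^-(u_+,s)-n^-(u_-,s)$ is equal to, less than, or greater than $1$.

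**Lemma 2.1.** *There is an integer $\sigma=\sigma(m,n)$ such that, at an equilibrium $u\in\Omega(f)$, the matrix $DX$ has $\sigma+n^-(u,s)$ eigenvalues with negative real part. It has no eigenvalue on the imaginary axis, except for a simple zero when $s=\lambda_k(u)$. For $s$ near $\lambda_k(u)$, this eigenvalue has the sign of $\lambda_k(u)-s$.*

*Proof.* The eigenvalues are the roots $\mu$ of $\det(\sum\mu^iB_i-Df+s)=0$. By assumption 3, a root can reach the imaginary axis only at $\mu=0$, when $s=\lambda_k$. That root is simple, and $\mu=(\lambda_k-s)/(l_kB_1r_k)+O(|\lambda_k-s|^2)$.

As $s\to-\infty$, the numbers $|s|^{-1/m}\mu$ tend to the $m$-th roots of the eigenvalues of $B_m^{-1}$. By assumption 1, these stay off the imaginary axis while $B_m$ is deformed linearly to $(-1)^{(m-1)/2}I$. This determines $\sigma$. $\square$

We use the local invariant manifold theorem in the following form [4, 8, 24]. Fix $w\in\Omega(f)$ and $s$. For $(\tilde f,\tilde w,\tilde s)$ near $(f,w,s)$, with $\tilde f$ near $f$ in $C^2$, choose $c$ so that $\tilde w$ is an equilibrium. In an arbitrarily small neighborhood $V$ of $w$ there are locally invariant $C^1$ manifolds $W^s\subset W^{cs}$, $W^u\subset W^{cu}$, and $W^c$ through $\tilde w$. They are graphs over the corresponding spectral subspaces of the linearization at $(f,w,s)$.

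The graphs depend only on the vector field in $V$. They are jointly $C^1$ in $\tilde w$, $\tilde s$, and finite-dimensional parameters in $\tilde f$, and they vary continuously in $C^1$ with $\tilde f$. In a smaller neighborhood $V'$ the following hold.

- **(M1)** Forward orbits contained in $V'$ lie in $W^{cs}$, backward orbits lie in $W^{cu}$, and full orbits lie in $W^c$.
- **(M2)** $W^{cs}$ is invariantly foliated by strong stable fibers, each meeting $W^c$ in one *base point*. The base point depends continuously on the point and on $(\tilde f,\tilde w,\tilde s)$. The fiber of $\tilde w$ is $W^s$. While they remain near $w$, forward orbits approach the orbits of their base points exponentially. The same holds for $W^{cu}$ and $W^u$ in backward time.

Following [20], a profile is **distinguished** at a sonic end if it converges to that end exponentially, that is, within $W^s$ or $W^u$.

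### 2.2. Rarefactions

A **$k$-rarefaction** is a compact arc of an integral curve of $r_k$ on which $\lambda_k$ is strictly increasing, parametrized by $\xi=x/t=\lambda_k$. A smooth flux has **finite type** if for every $u\in\Omega(f)$ and every $k$ there is $p\ge1$ with $(r_k\cdot\nabla)^p\lambda_k(u)\ne0$. Genuine nonlinearity is the case $p=1$.

**Lemma 2.2.** *Let $w\in\Omega(f)$. Statements (a) and (b) hold for fluxes $C^2$-close to $f$ and speeds $s$ close to $\lambda_k(w)$.*

*(a) Every profile lying near $w$ satisfies $\lambda_k(u_-)\ge s\ge\lambda_k(u_+)$.*

*(b) If $r_k\cdot\nabla\lambda_k(w)\ne0$, then a sonic equilibrium near $w$ is the only equilibrium near $w$. In particular, the inequalities in (a) are strict.*

*(c) If $f$ has finite type, then $w$ is an isolated zero of $f(u)-f(w)-\lambda_k(w)(u-w)$.*

### 2.3. Riemann solutions

A function $u(x/t)$ is a weak solution when
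$$c(\xi):=f(u(\xi))-\xi u(\xi)\quad\text{satisfies}\quad c'=-u.\tag{2.2}$$

**Definition 2.3.** A **Riemann solution** of (1.1) is a right-continuous function $u(\xi)$ with one-sided limits $u(\xi\pm)\in\Omega(f)$ everywhere, which satisfies (2.2) and equals $u_l$ near $-\infty$ and $u_r$ near $+\infty$. Each jump is equipped with a finite chain of profiles of speed $\xi$, leading from $u(\xi-)$ to $u(\xi+)$ through distinct states of $\Omega(f)$. For each $\delta>0$, only finitely many of these chains have diameter greater than $\delta$.

The **graph** $\Gamma$ of the solution consists of the points $(\xi,u(\xi\pm))$ and the points $(\xi,y)$ with $y$ in the closure of a profile of speed $\xi$.

We assume neither bounded variation nor a finite number of waves.

**Lemma 2.4.** *Let $u$ be a Riemann solution for a $C^2$ flux.*

*(a) If a one-sided limit at $\xi_0$ is not sonic for $\xi_0$, then $u$ is constant near $\xi_0$ on that side.*

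*Let $I$ be an open interval on which only the $k$-th family can be sonic and every profile satisfies the inequalities of Lemma 2.2(a). Put $h(\xi)=\lambda_k(u(\xi))-\xi$, and let $\xi_0\in\bar I$.*

*(b) If $h(\xi_0+)<0$, then $u$ is constant on $I\cap(\xi_0,\infty)$. If $h(\xi_0-)>0$, then $u$ is constant on $I\cap(-\infty,\xi_0)$.*

*(c) If $u$ is continuous, $h=0$, and $r_k\cdot\nabla\lambda_k(u)\ne0$ on $I$, then $u$ is a rarefaction on $I$.*

**Proposition 2.5.** *If $f$ has finite type, every Riemann solution consists of finitely many constant states, rarefactions, and shocks.*

Lemmas 2.2 and 2.4 and Proposition 2.5 are proved in Appendix A.

## 3. Main Theorems

Consider a solution with $N$ waves, namely its shocks and its maximal rarefactions. Wave $j$ joins the **nodes** $u_{j-1}$ and $u_j$, with $u_0=u_l$ and $u_N=u_r$. Let $\alpha_j$ be the speed at which wave $j$ ends, and let $\beta_j\ge\alpha_j$ be the speed at which wave $j+1$ begins. Put $\alpha_0=-\infty$ and $\beta_N=+\infty$.

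The **type** of the solution records which waves are shocks, the family of each rarefaction, the numbers $n^\pm$ at both ends of each shock, and the indices $j$ with $\alpha_j=\beta_j$.

We describe nearby solutions of the same type by an **objective map** $H(f,x)$. The unknown $x$ consists of the nodes, the length $\tau_j$ of each rarefaction, the speed $s_j$ of each shock, and a point $y_j$ in a fixed hyperplane transverse to its profile. Let $\Phi^k$ be the flow of $r_k$, oriented along the wave. The equations $H=0$ are:

- **(R)** $u_j-\Phi^k_{\tau_j}(u_{j-1})=0$ for each $k$-rarefaction.
- **(RH)** $f(u_j)-f(u_{j-1})-s_j(u_j-u_{j-1})=0$ for each shock.
- **(S)** $\lambda_k(u_i)-s_j=0$ for each sonic end $u_i$ of shock $j$.
- **(P)** For each shock, the orbit of $y_j$ lies in $W^{cu}(u_{j-1})$ at time $-T$ and in $W^{cs}(u_j)$ at time $T$.

In (P), the backward orbit uses $c=f(u_{j-1})-s_ju_{j-1}$ and the forward orbit uses $c=f(u_j)-s_ju_j$, so (P) is defined even where (RH) fails. We write it as equations using the graph representations. The time $T$ is so large that the tails $|z|\ge T$ of the profile $y(z)$ lie in the neighborhoods $V'$.

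Shocks of equal speed share one speed variable, and (S) is listed once at their common node. By (M1), choices made for one solution serve all solutions of the same type whose waves are uniformly close to it.

The **defect** $D_j$ of node $j$ is $1$ if waves $j$ and $j+1$ are shocks of equal speed. Otherwise it is the number of eigenvalues of $Df(u_j)$ in $[\alpha_j,\beta_j]$, where $\alpha_j$ is not counted if wave $j$ is a rarefaction, and $\beta_j$ is not counted if wave $j+1$ is a rarefaction. The next lemma is an $n\times n$ form of the counting rule in [20].

**Lemma 3.1.** *The number of unknowns minus the number of equations is $2n-\sum_{j=0}^ND_j$.*

*Proof.* First give each shock its own speed and its own equations (S). By Lemma 2.1, (P) has $mn-n^+(u_j,s_j)+n^-(u_{j-1},s_j)$ equations. A shock brings $n+1+(mn-1)$ unknowns. Subtracting (RH), (S), and (P) leaves
$$o_j-i_j,\qquad o_j=n^-(u_j,s_j),\quad i_j=n^+(u_{j-1},s_j).$$
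A $k$-rarefaction contributes $1=o_j-i_j$, with $o_j=k$ and $i_j=k-1$. Put $o_0=0$ and $i_{N+1}=n$. Including the unknown $u_0$, the total is $2n-\sum_{j=0}^N(i_{j+1}-o_j)$.

We have $i_{j+1}-o_j=D_j$ except between shocks of equal speed. There, merging the speeds removes one unknown. If the node is not sonic, then $i_{j+1}-o_j=0$. If it is sonic, then $i_{j+1}-o_j=1$ and one equation (S) is also removed. In both cases the node costs exactly $1$. $\square$

**Definition 3.2.** A solution with finitely many waves is **nondegenerate** if:

- **(N1)** all defects vanish;
- **(N2)** $r_k\cdot\nabla\lambda_k\ne0$ at every point of each $k$-rarefaction, including its ends;
- **(N3)** no profile is distinguished at a sonic end;
- **(N4)** for some choice of the objective map, its Jacobian in the unknowns other than $u_0$ and $u_N$ is invertible.

It is **structurally stable** if, for every small $\delta>0$, each problem $(\tilde f,\tilde u_l,\tilde u_r)$ close enough to $(f,u_l,u_r)$ has exactly one Riemann solution whose graph lies within $\delta$ of $\Gamma$, and this solution has the same type. We call it the **continuation** of $u$. Here $\tilde f$ is any $C^2$ flux, and its distance from $f$ is measured in $C^2$ on a compact neighborhood of the states and profiles.

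**Theorem 3.3** (Structural Stability). *Every nondegenerate Riemann solution is structurally stable, and its continuations are nondegenerate.*

For $n=2$ and the identity viscosity, persistence under such conditions is due to [20]. We include a proof because we need all $n$ and $m$, as well as uniqueness among solutions of arbitrary type.

Call a subset of $\mathcal F$ **negligible** if it lies in a countable union of closed sets $A$ with the following property: for some finite-dimensional subspace $E\subset\mathcal F$, the set $A\cap(f+E)$ is Lebesgue null in $f+E$ for every $f$. Such sets $A$ have empty interior. Hence the complement of a negligible set is residual and dense. It is also prevalent in the sense of [10].

**Theorem 3.4** (Nondegeneracy is Generic). *In both (F1) and (F2), every $f$ outside a negligible set has finite type and the following property. There is a countable union $Z(f)\subset\mathbb R^{2n}$ of compact null sets such that, for $(u_l,u_r)\in U^2\setminus Z(f)$, every Riemann solution has finitely many waves and is nondegenerate.*

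Together these two theorems give our main result.

**Theorem 3.5** (Generic Structural Stability). *In both (F1) and (F2), for every flux outside a negligible set and for almost every $(u_l,u_r)\in U^2$, every Riemann solution has finitely many waves and is structurally stable.*

In particular, overcompressive shocks generically do not occur. Indeed, the $mn-1$ components of $y_j$ appear only in (P), so (N4) forces $n^+(u_j,s_j)-n^-(u_{j-1},s_j)\le1$. Undercompressive shocks are not excluded, as Section 7 shows.

With an entropy we also control the whole set of solutions. A solution **lies in** $K$ if all its states and profiles do.

**Theorem 3.6** (Stability of the Solution Set). *In (F2), let $f$ be as in Theorem 3.4 and let $K\subset\Omega(f)$ be compact. For $(u_l,u_r)$ in an open dense subset of $U^2$ of full measure, the following hold.*

*(a) Only finitely many Riemann solutions lie in $K$, and each is structurally stable.*

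*(b) For all sufficiently close data and all fluxes sufficiently $C^2$-close to $f$ near $K$, with or without an entropy, every Riemann solution lying in $K$ is the continuation of one of these.*

*If none of the solutions in (a) meets $\partial K$, their number is therefore locally constant. In particular, uniqueness persists.*

Finiteness fails in the general setting, and it does so on an open set.

**Theorem 3.7** (Infinitely Many Solutions). *For $U=\mathbb R^2$ and the identity viscosity, there is a nonempty open set of $(f,u_l,u_r)\in C^\infty(\mathbb R^2;\mathbb R^2)\times\mathbb R^4$ for which infinitely many distinct functions $u(\xi)$ are Riemann solutions. They all lie in one compact set, and each contains an undercompressive shock.*

## 4. Implicit Function Theorem and Proof of Theorem 3.3

Let $u$ be nondegenerate. By (N1), each jump is a single shock, and the sonic points $(\xi,u(\xi\pm))$ are exactly the points of the rarefactions. By (N2), Lemma 2.2(b) applies at all of them. The proof has three parts.

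**(A) Persistence of existence.** The map $H$ is $C^1$ in $x$, and $H$ and $D_xH$ are continuous in $(\tilde f,x)$ for the $C^2$ topology. By (N4) and the implicit function theorem, each nearby problem has a unique nearby zero $\tilde x$, which depends continuously on the problem.

By (N2), $\lambda_k$ still increases along the arcs in (R). Strict inequalities between speeds persist. The equalities $\alpha_j=\beta_j$ occur only between a rarefaction and a shock, and they are preserved by (S).

It remains to check that the orbits in (P) converge to their nodes. At a non-sonic end, $W^{cs}=W^s$ and there is nothing to prove. At a sonic right end, (N3) says that the base point of $y(T)$ is not $u_j$, and it flows to $u_j$ along the curve $W^c$.

Follow this base point for a fixed time, until it is in the neighborhood given by Lemma 2.2(b). The perturbed base point is then close to it, on the same side of $\tilde u_j$, and it moves in the same direction. Since $\tilde u_j$ is sonic, there is no other equilibrium in this neighborhood. Hence the perturbed base point tends monotonically to $\tilde u_j$, and by (M2) the perturbed orbit converges to $\tilde u_j$ with a uniformly small tail. Left ends are treated in backward time. We obtain a Riemann solution of the same type whose graph is close to $\Gamma$.

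**(B) Persistence of nondegeneracy.** Conditions (N1), (N2), and (N4) are open within the type. Condition (N3) persists because the base points depend continuously on the problem.

**(C) Persistence of uniqueness.** Let $u^\nu$ be Riemann solutions of problems converging to $(f,u_l,u_r)$, whose graphs lie within $o(1)$ of $\Gamma$. It suffices to show that, for large $\nu$, $u^\nu$ is the solution found in (A). By (2.2), $c^\nu\to c$ locally uniformly. The states of $u^\nu$ at speeds tending to $\xi$ are equilibria, so they accumulate only at $u(\xi\pm)$.

*Step 1: large profiles.* Consider profiles $y^\nu$ of $u^\nu$ whose diameters do not tend to zero. Along a subsequence, their speeds tend to some $s_j$, and they contain points converging to a point of the $j$-th profile $y$. After translation, $y^\nu\to y$ locally uniformly.

The convergence is uniform on $\mathbb R$. Otherwise $y^\nu$, after coming arbitrarily close to $u_j$, would later reach a first point at a small fixed distance $\rho$ from $u_j$, or the same would happen at $u_{j-1}$ in backward time. The time needed tends to infinity. In the limit we would get a point of the orbit of $y$ whose whole backward orbit stays within $\rho$ of $u_j$. This is impossible, since that backward orbit tends to $u_{j-1}$.

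Thus large profiles lead only from near $u_{j-1}$ to near $u_j$, and never back. For speeds near $s_j$, the states of $u^\nu$ must make this passage, and only a large profile can do it. So $u^\nu$ has exactly one large profile for each shock of $u$. All its other profiles are uniformly small.

*Step 2: the waves in between.* Between large profiles, $u^\nu$ is uniformly close to a continuous part of $u$. Away from the rarefactions of $u$ its states are not sonic, so it has no small profiles and is constant by Lemma 2.4(a).

Near a rarefaction of $u$, a small profile would satisfy the strict inequalities of Lemma 2.2(b). By Lemma 2.4(b), $u^\nu$ would then be constant on both sides of it, up to the adjacent large profiles or the ends of the neighborhood. This also applies if the small profile belongs to the same jump as a large one. It contradicts the closeness of $u^\nu$ to a nonconstant rarefaction.

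Hence $u^\nu$ is continuous there. By Lemma 2.4(b) and (c), it is a single rarefaction, possibly preceded and followed by constants.

*Step 3: attached waves.* Suppose that a $k$-rarefaction of $u$ is attached to the left of shock $j$. The ordering of the waves of $u^\nu$ gives $\lambda_k(u^\nu_{j-1})\le s_j^\nu$. If the inequality is strict, then $u^\nu_{j-1}$ is attracting within $W^c$, by Lemma 2.1. By (M1) and (M2), a profile leaving it must then satisfy $y^\nu(-T)\in W^u$. If this happened for infinitely many $\nu$, then $y(-T)\in W^u$, contrary to (N3). So equality holds for large $\nu$. Right attachments are symmetric.

Therefore $u^\nu$ has the type of $u$. Its parameters converge to those of $u$ and solve $H=0$. The uniqueness in the implicit function theorem completes the proof. $\square$

## 5. Parametric Transversality and Proof of Theorem 3.4

We use the following version of the parametric transversality theorem, proved in Appendix B.

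**Lemma 5.1.** *Let $H(f,x)\in\mathbb R^{d_2}$ be defined near a zero $(f_0,x_0)\in\mathcal F\times\mathbb R^{d_1}$. Suppose that, for every finite-dimensional $E\subset\mathcal F$, the map $H(f+e,x)$ is $C^1$ in $(e,x)\in E\times\mathbb R^{d_1}$, with value and derivative continuous in $(f,e,x)$. Suppose also that the linearization in $(f,x)$ at $(f_0,x_0)$ is onto. Let $\pi:\mathbb R^{d_1}\to\mathbb R^\ell$ be linear, with $d_1-d_2\le\ell$.*

*Then there is a neighborhood $\mathcal N$ of $(f_0,x_0)$ such that, for $f$ outside a negligible set,*
$$Z_f=\{\pi x:\ (f,x)\in\mathcal N,\ H(f,x)=0,\ (D_xH,\pi)\text{ is not onto}\}$$
*is compact and null. If $\ell=0$, it is empty.*

When $d_1-d_2<\ell$, the map $(D_xH,\pi)$ is never onto, so $Z_f$ contains the images of all the zeros in $\mathcal N$.

### 5.1. Perturbations of the flux

Both spaces $\mathcal F$ contain the following perturbations $\delta f$. In (F2) we take $\delta f=(\eta'')^{-1}\nabla\chi$ with $\chi\in C_c^\infty(U)$.

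- **(V1)** Along a short embedded arc, $\delta f$ can be prescribed arbitrarily.
- **(V2)** At a point $w$, the value $\delta f(w)$ can be prescribed, with $\delta f$ supported in the ball $B_\rho(w)$ and bounded independently of $\rho$.
- **(V3)** For $w\in\Omega(f)$ and $p\ge1$, there is $\delta f$ supported in $B_\rho(w)$, with $\sup|\delta f|=O(\rho^p)$ and
$$\delta f(u)=r_k(w)\,[\,l_k(w)(u-w)]^p+O(|u-w|^{p+1}).$$

In (F2), (V1) holds because the gradient of a function can be prescribed along an arc. For (V2) and (V3), cut off a linear function and a multiple of $[l_k(w)(u-w)]^{p+1}$, respectively, and note that $(\eta'')^{-1}l_k^{\mathsf T}$ is parallel to $r_k$.

The perturbation (V3) changes $(r_k\cdot\nabla)^{p-1}\lambda_k(w)$ at the rate $p!$. It leaves the derivatives of $f$ at $w$ of order less than $p$ unchanged. For $p=1$, it leaves the other eigenvalues at $w$ unchanged.

### 5.2. Two generic properties of the flux

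The first property is essentially that of [6, 11].

**Lemma 5.2.** *Outside a negligible set, every flux has finite type.*

*Proof.* The equations $(r_k\cdot\nabla)^p\lambda_k(u)=0$, $1\le p\le n+1$, have $n$ unknowns. By (V3), their linearization in $f$ is triangular and onto. Apply Lemma 5.1 with $\ell=0$, and cover the zeros by countably many neighborhoods. $\square$

**Lemma 5.3.** *For $f$ outside a negligible set, the following holds in every solution with finitely many waves. Each profile $\phi$ has a point $\phi(z_0)$ with $\phi'(z_0)\ne0$, a neighborhood of which in $U$ meets the nodes, rarefactions, and profiles of the solution only in one short arc of $\phi$.*

*Proof.* Consider the two equations
$$\sum_iB_i(\phi)\big[\phi^{(i)}-(a\,\partial_z)^i\phi\big]=b_0\phi+b,\qquad a(z)^m\ne1,\tag{5.1}$$
$$\Big(\sum_iB_i(\phi)\phi^{(i)}\Big)'=a\,\phi',\tag{5.2}$$
where $a(z)$ is a smooth scalar function and $(b_0,b)\in\mathbb R^{n+1}$. We claim that, for $f$ outside a negligible set, no solution of (2.1) with $\phi'\ne0$ satisfies either equation on an interval.

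Neither equation involves $f$, and each can be solved for its highest derivative of $\phi$. Hence the derivatives of $\phi$ at a point, up to order $M+m$, are smooth functions of at most $M+C$ real variables, where $C=C(m,n)$. These variables are the initial values of $\phi$, the derivatives of $a$, and $(b_0,b)$.

Now impose (2.1) and its first $M$ derivatives at that point. This gives $n(M+1)$ equations in these variables and $(s,c)$. By (V1), their linearization in $f$ is onto. Since $n\ge2$, there are more equations than unknowns for large $M$. Lemma 5.1 with $\ell=0$ and a countable covering prove the claim.

Take $f$ as in the claim. Choose an open interval $J'$ on which $\phi$ is an embedding and avoids the nodes, and a nontrivial compact interval $J\subset J'$. Suppose that every point of $\phi(J)$ lies on a rarefaction, on another profile, or on $\phi(\mathbb R\setminus J')$.

The critical values of the profiles form a countable union of compact sets of zero length. The remaining points of these curves are covered by countably many compact embedded arcs; for $\phi$ itself we use parameter intervals disjoint from $J$. By Baire's theorem, one of these arcs contains a subarc of $\phi(J)$.

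If that arc is a $k$-rarefaction, then $\phi'$ is parallel to $r_k$. Differentiating (2.1) gives (5.2) with $a=\lambda_k-s$, which is excluded.

If it belongs to a profile $\tilde\phi$ with parameters $(\tilde s,\tilde c)$, then $\tilde\phi$ is locally a reparametrization of $\phi$, and its derivative corresponds to $a\,\partial_z$ for some smooth $a\ne0$. Subtracting the two equations (2.1) gives the equation in (5.1), with $b_0=\tilde s-s$ and $b=\tilde c-c$. By the claim, $a^m\equiv1$, so $a\equiv1$ because $m$ is odd.

Then $b_0\phi+b\equiv0$, so $(\tilde s,\tilde c)=(s,c)$. By uniqueness for (2.1), $\tilde\phi$ is a translate of $\phi$. Two different profiles of a solution cannot be translates, because the states of a chain are distinct. A profile is not a nontrivial translate of itself, because it is not periodic.

Hence some point of $\phi(J)$ lies on nothing else. The required neighborhood exists because the closures of the waves are compact. $\square$

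### 5.3. Proof of Theorem 3.4

Discard the negligible sets of Lemmas 5.2 and 5.3. By Proposition 2.5, all solutions have finitely many waves. To each solution we attach a system of equations, show that its linearization is onto, and apply Lemma 5.1 with $\pi x=(u_0,u_N)$.

In building the objective map, we first choose the points $\phi_j(z_j)$ given by Lemma 5.3. We then take the neighborhoods $V$ so small that their projections to $U$ stay away from these points, and take $T>\max|z_j|$.

**Step 1: the equations.** Call the number of unknowns minus the number of equations the *index*. There are four cases.

*Case 1: (N1) fails or two nodes coincide.* Call wave $j$ *returning* if $u_j=u_i$ for some $i<j$. Use one variable for coinciding nodes, and delete (R) or (RH) for each returning wave. Each deletion removes $n$ unknowns and $n$ equations, so the index is still $2n-\sum D_j$.

If all defects vanish, choose one returning wave $j$. If it is a rarefaction, delete the unknown $\tau_j$, which no longer appears. If it is a shock, its speed is not shared, and we add the scalar equation
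$$(u_j-u_{j-1})\cdot\big[f(u_j)-f(u_{j-1})-s_j(u_j-u_{j-1})\big]=0.\tag{5.3}$$
In all situations the index is less than $2n$.

In the remaining cases, the nodes are distinct and (N1) holds.

*Case 2: (N2) fails at a point $w$.* If $w$ is an end of the rarefaction, add the equation $r_k\cdot\nabla\lambda_k(w)=0$. If $w=\Phi^k_{\tau_*}(u_{j-1})$ is an interior point, the monotonicity of $\lambda_k$ also forces $(r_k\cdot\nabla)^2\lambda_k(w)=0$. We then add the unknown $\tau_*$ and both equations. The index is $2n-1$.

*Case 3: (N2) holds and (N3) fails.* At one distinguished end, replace $W^{cs}$ by $W^s$, or $W^{cu}$ by $W^u$, in (P). The index is $2n-1$.

*Case 4: (N2) and (N3) hold.* Keep the objective map. The index is $2n$.

**Step 2: the linearization is onto.** Suppose that a linear combination of the linearized equations vanishes for all variations $(\delta f,\delta x)$. We show that its coefficients, which we call multipliers, are all zero.

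*(a) The profile equations.* For shock $j$, the multipliers are covectors $\psi^\pm$ at $y(\pm T)$ that annihilate the tangent spaces of the two invariant manifolds. Transport them to $z=0$ by the adjoint equation $\psi'=-(DX)^{\mathsf T}\psi$. Both annihilate $X$, since the manifolds are invariant.

Varying $y_j$ in its hyperplane therefore gives $\psi^+(0)+\psi^-(0)=0$. So $\psi^+$ and $-\psi^-$ form one adjoint solution $\psi=(\psi_1,\dots,\psi_m)$ on $[-T,T]$, with $\psi\cdot X=0$.

Now take $\delta f$ supported near $\phi_j(z_j)$. By Lemma 5.3 and the choice of $V$, it affects no other linearized equation and no local invariant manifold. Variation of constants gives
$$\int\psi_m\cdot B_m(\phi_j)^{-1}\delta f(\phi_j)\,dz=0,\tag{5.4}$$
where the integral is over a short interval around $z_j$.

In (F1), it follows that $\psi_m=0$ on this interval. The adjoint equation then gives $\psi_{m-1}=\dots=\psi_1=0$ there, one after another.

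In (F2), (5.4) says that $\int\zeta\cdot\nabla\chi(\phi_j)\,dz=0$ for all $\chi$ supported near $\phi_j(z_j)$, where $\zeta=(\eta'')^{-1}B_1^{-\mathsf T}\psi$. The normal derivatives of $\chi$ along the arc are arbitrary, so $\zeta$ is tangent to it. The values of $\chi$ on the arc are also arbitrary, so $\zeta=\kappa\phi_j'$ with $\kappa$ constant. Then
$$0=\psi\cdot\phi_j'=\kappa\,\phi_j'\cdot\eta''B_1\phi_j',$$
and $\kappa=0$. In both settings $\psi$ vanishes on an interval, hence identically.

*(b) The equations containing derivatives of $f$ at a point.* The variation of $r_k$ is a linear function of $D(\delta f)\,r_k$. Hence, along a rarefaction $\gamma$, the variation of $\Phi^k_\tau$ has the form
$$\int_0^\tau M(t)\,\frac{d}{dt}\big[\delta f(\gamma(t))\big]\,dt\tag{5.5}$$
with a smooth matrix $M$. After integration by parts, it consists of values of $\delta f$ at the two ends and an integral of $\delta f$ along the arc with bounded density. So the variations of the flows, of (RH), and of (5.3) are all $O(\sup|\delta f|)$.

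Apply (V3) and let $\rho\to0$. Taking $p=3$ and then $p=2$ shows that the multipliers of the equations added in Case 2 vanish.

Taking $p=1$ does the same for (S), provided that each pair $(w,k)$ occurs in only one equation (S). This is so because two occurrences would have the same speed $\lambda_k(w)$. They would then belong to the same chain, whose states are distinct, and the equation is listed once at each node of a chain.

*(c) The remaining equations.* If (5.3) is present, varying $s_j$ shows that its multiplier vanishes. Suppose that some equation (R) or (RH) has a nonzero multiplier, and take the last such wave $j$. It is not returning, so $u_j$ is not an end of any earlier wave.

If wave $j$ is a rarefaction, varying $u_j$ shows that its multiplier is zero. If it is a shock, apply (V2) at $u_j$. Earlier equations (RH) are unaffected for small $\rho$. By (5.5), an earlier rarefaction passing through $u_j$ contributes $O(\rho)$. Letting $\rho\to0$ again shows that the multiplier is zero. This contradiction proves surjectivity.

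**Step 3: conclusion.** Sort the pairs consisting of a flux and a solution by their type, their pattern of coinciding nodes, their case, and the discrete choices made in Step 1. There are countably many classes.

Give each class the topology of convergence of the flux, the nodes, the speeds, and the lengths (including $\tau_*$), and of uniform convergence of the parametrized profiles and rarefaction arcs. Each class is then a separable metric space.

The equations attached to one member of a class are satisfied by all nearby members, after translating their profiles. This follows from (M1), and from (M2) in Case 3. Hence countably many applications of Lemma 5.1 cover all classes.

Discard the resulting negligible sets, and let $Z(f)$ be the union of the sets $Z_f$. In Cases 1–3 the index is less than $2n$, so the data of the solution lie in $Z(f)$. In Case 4, $(D_xH,\pi)$ is onto exactly when the Jacobian in (N4) is invertible. Thus every solution with data outside $Z(f)$ is nondegenerate. $\square$

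## 6. Applications to Systems with a Convex Entropy

We prove Theorem 3.6 by a compactness argument of the kind used for broken trajectories in Morse theory.

**Proposition 6.1.** *In (F2), let $f$ have finite type and let $K\subset\Omega(f)$ be compact. Let $f^\nu\to f$ in $C^2$ near $K$, and let $u^\nu$ be Riemann solutions for $f^\nu$ that lie in $K$ and have convergent data. Then a subsequence of their graphs converges in the Hausdorff distance to the graph of a Riemann solution for $f$ that lies in $K$ and has the limiting data.*

*Proof.* The fluxes are uniformly Lipschitz on $K$, so all jumps and sonic points have speeds in a fixed bounded interval. Outside it the solutions are constant. By (2.2), we may assume that $c^\nu\to c$ locally uniformly and that the graphs converge to a closed set $\Gamma$.

Fix $\xi_0$, and let $X=B_1^{-1}(f(u)-\xi_0u-c(\xi_0))$. By Lemma 2.2(c) and the inverse function theorem, the set $\mathcal E$ of zeros of $X$ in $K$ is finite. Let $q$ be the entropy flux. The classical Lyapunov function
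$$L(u)=\nabla\eta(u)\cdot\big(f(u)-\xi_0u-c(\xi_0)\big)-q(u)+\xi_0\eta(u)$$
satisfies $\nabla L=\eta''B_1X$. Hence $\nabla L\cdot X>0$ on $K\setminus\mathcal E$.

Choose $\rho$ so small that the closed balls $\bar B_\rho(e)$, $e\in\mathcal E$, are disjoint. There is $\kappa>0$ such that $L$ increases by at least $\kappa$ along any orbit segment in $K$ that crosses an annulus $B_\rho(e)\setminus B_{\rho/2}(e)$, for $X$ and for all nearby fields. Choose $\rho'<\rho/2$ so that $L$ oscillates by less than $\kappa/2$ on each $\bar B_{\rho'}(e)$.

For $|\xi-\xi_0|<\delta$, with $\delta$ small and $\nu$ large, all states of $u^\nu$ lie in the balls $B_{\rho'}(e)$. Outside these balls, $L$ increases at a uniformly positive rate along the profiles.

Call a maximal segment of a profile outside the balls $B_{\rho'}(e)$ an *excursion* if it leaves the union of the balls $B_\rho(e)$. An excursion has bounded duration, and it leads from $B_{\rho'}(e)$ to some $B_{\rho'}(e')$ with $L(e')>L(e)$. Between excursions, the solution stays in one ball $B_\rho(e)$. So fewer than $\#\mathcal E$ excursions occur for $|\xi-\xi_0|<\delta$.

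Pass to a further subsequence, which does not change $\Gamma$, so that the excursions and their speeds converge. Decrease $\delta$ so that only excursions with limiting speed $\xi_0$ remain. Then $\Gamma$ lies in one ball $\bar B_\rho(e)$ over $(\xi_0-\delta,\xi_0)$, and in one such ball over $(\xi_0,\xi_0+\delta)$. Since $\rho$ is arbitrary, the fibers of $\Gamma$ converge to single points $u(\xi_0\pm)\in\mathcal E$ as $\xi\to\xi_0\pm$.

A point of the fiber over $\xi_0$ that is not in $\mathcal E$ is a limit of points on profiles. Its whole $X$-orbit therefore lies in the fiber, and it is heteroclinic because $L$ increases along it. For small $\rho$, each such orbit contains a limit of excursions, so there are fewer than $\#\mathcal E$ of them.

Now take $\rho$ so small that each of these orbits leaves the balls and meets only the balls around its two ends. The limiting excursions then correspond one-to-one to these orbits. They arrange them into a chain from $u(\xi_0-)$ to $u(\xi_0+)$, along which $L$ increases. The fiber is the closure of this chain, or a single point if $u(\xi_0-)=u(\xi_0+)$.

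The one-sided convergence of the fibers gives the diameter condition in Definition 2.3. Also, $u^\nu\to u$ at the continuity points of $u$, so (2.2) holds. Thus $\Gamma$ is the graph of a Riemann solution. $\square$

*Proof of Theorem 3.6.* Let $\mathcal D$ be the set of data for which all solutions lying in $K$ are nondegenerate. It has full measure by Theorem 3.4.

Fix data in $\mathcal D$, and take any sequence of solutions lying in $K$ for problems converging to this one. By Proposition 6.1, a subsequence converges to a nondegenerate solution $u$. By Theorem 3.3, its terms are eventually continuations of $u$, and they are nondegenerate.

Applied to the unperturbed problem, this shows that every sequence of solutions has a constant subsequence, which proves (a). Applied to perturbed problems, it proves (b) and shows that $\mathcal D$ is open. Finally, distinct solutions have distinct continuations, and the continuation of a solution in the interior of $K$ lies in $K$. $\square$

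## 7. Applications to $2\times2$ Systems with Undercompressive Shocks

We prove Theorem 3.7. Nonuniqueness under the viscous profile criterion was found in [1]. To obtain infinitely many solutions on an open set, we use the saddle connections that appear when a semistable cycle breaks, a mechanism due to Malta and Palis [17].

Let $P=(3,0)$ and $Q=(0,\tfrac14)$. Choose a smooth planar vector field $f_0$ as follows.

- On the annulus $\frac12\le R\le\frac32$, in polar coordinates $(R,\vartheta)$, it is $R'=-(R-1)^2$, $\vartheta'=1$.
- Near $P$ and $Q$, it is $(-z_1+z_1^2,\ z_2+z_2^2)$, with $z=u-P$ and $z=u-Q$ respectively.
- An unstable separatrix of $P$ runs to the outer circle, and a stable separatrix of $Q$ comes from the inner circle.

Such a field is obtained by prescribing it on these sets and along two connecting arcs, and extending it arbitrarily.

For $f$ near $f_0$ and small $(s,c)$, the field $f(u)-su-c$ has saddles $P(s,c)$ and $Q(s,c)$. Let $(u_l,u_r)$ be near $(P,Q)$. We require that $P(s,c)$ lie on the forward Lax 1-wave curve of $u_l$, and that $Q(s,c)$ lie on the backward Lax 2-wave curve of $u_r$.

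For $(f_0,P,Q)$, these curves are horizontal and vertical lines. The two requirements then read $c_2=0$ and $c_1=0$, and their derivative in $c$ is invertible. Fix a small $s_1>0$. For all $(f,u_l,u_r)$ near $(f_0,P,Q)$, the requirements define a continuous function $c(s)$ on $[-s_1,s_1]$ that is uniformly close to zero.

For $f_0$ and $c=0$, the field on the annulus is $R'=-(R-1)^2-sR$, $\vartheta'=1$. Hence the following hold for all nearby problems, with $c=c(s)$.

- For $|s|\le s_1$, we have $\vartheta'>\frac12$ on the annulus, and both boundary circles are crossed toward the origin.
- For $s=s_1$, we have $R'<0$ on the whole annulus.
- For $s=-s_1$, we have $R'>0$ on the circle $R=1$.

The set of $s$ for which the separatrix of $P(s,c(s))$ reaches the inner circle is relatively open. It contains $s_1$ and not $-s_1$. Let $(s_*,s_1]$ be its component containing $s_1$.

As $s\downarrow s_*$, the time spent in the annulus tends to infinity, since otherwise the separatrix would also reach the inner circle for $s=s_*$. So its angle of arrival, lifted to $\mathbb R$, is continuous and tends to infinity. The separatrix of $Q(s,c(s))$ crosses the inner circle at an angle that is continuous on all of $[-s_1,s_1]$. The two separatrices therefore coincide for infinitely many $s$.

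Each such $s$ gives a saddle-to-saddle profile of speed $s$. Precede it by the weak 1-wave from $u_l$, whose speed is near $-1$, and follow it by the weak 2-wave to $u_r$, whose speed is near $1$. Both fields are genuinely nonlinear near $P$ and $Q$, so weak Lax shocks have profiles [5, 16]. We obtain Riemann solutions in a fixed compact set whose middle shocks have infinitely many different speeds. $\square$

## 8. Conclusions and Future Work

We have shown that, under the traveling wave criterion, a generic Riemann problem has only structurally stable solutions with states in $\Omega(f)$. With a convex entropy, the whole set of solutions in a compact subset of $\Omega(f)$ is finite and stable. The results do not assert that a solution exists, or that it is a limit of solutions of the initial value problem for (1.2).

Three questions remain. First, we exclude states at which two characteristic speeds coincide, so rarefactions through such states are not covered. Second, we require $B_m$ to be invertible. This excludes the physical viscosity of gas dynamics, and a surface tension acting through the film height alone. Third, the flux is generic within (F1) or (F2). For a model with further structure, such as the $p$-system, one would like genericity under perturbations of the constitutive law only.

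## Appendix A. Proofs of Lemmas 2.2 and 2.4 and Proposition 2.5

**Reduction to one dimension.** Let $w$ be sonic in the $k$-th family. After affine changes of variables and of the frame, assume that $w=0$, $f(0)=0$, $\lambda_k(0)=0$, and $Df(0)=\operatorname{diag}(0,A)$ with $A$ invertible. Split $u=(\theta,v)\in\mathbb R\times\mathbb R^{n-1}$, $f=(f_1,f_2)$, and $c=(c_1,c_2)$.

Solve $f_2(\theta,v)-\xi v=c_2$ for $v=Y(\theta;\xi,c_2)$, and put
$$g=f_1(\theta,Y)-\xi\theta,\qquad\Lambda=\lambda_k(\theta,Y).$$
The equilibria near $0$ with parameters $(\xi,c)$ are the solutions of $g=c_1$. Differentiation and the Schur complement formula give
$$(Df-\xi)(1,Y_\theta)=(g_\theta,0),\qquad g_\theta=\frac{\det(Df-\xi)}{\det(D_vf_2-\xi)}=(\Lambda-\xi)\,G,\tag{A.1}$$
where $G$ is close to $1$. At a sonic point, $(1,Y_\theta)$ is an eigenvector, so $\Lambda_\theta\ne0$ is equivalent to genuine nonlinearity there. The same reduction applies to fluxes near $f$.

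Suppose that $f$ has finite type. If $\Lambda(\theta;0,0)$ vanished to infinite order, then by (A.1) the curve $(\theta,Y(\theta;0,0))$ would have infinite-order contact with the integral curve of $r_k$. Then $\lambda_k$ would vanish to infinite order on that integral curve, which is excluded. Hence
$$\Lambda(\theta;0,0)=b\,\theta^p+O(\theta^{p+1}),\qquad b\ne0,\quad p\ge1.\tag{A.2}$$

**Proof of Lemma 2.2.** By (M1), a profile near $w$ lies in the curve $W^c$. The eigenvalue along this curve must be nonnegative at $u_-$ and nonpositive at $u_+$. Lemma 2.1 gives (a).

In (b), $\Lambda_\theta\ne0$ near $w$, so $g_\theta$ has at most one zero and changes sign there. A sonic equilibrium is therefore a strict extremum of $g$, and the only point on its level. Part (c) follows from (A.1) and (A.2). $\square$

**Proof of Lemma 2.4.** (a) On the given side of $\xi_0$, the equation $f(u)-\xi u=c(\xi)$ has a unique local solution, which is Lipschitz in $\xi$. Differentiating and using (2.2) gives $(Df-\xi)u'=0$, so $u'=0$.

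(b) Suppose that $h(\xi_0+)<0$. By (a), $u$ is constant on a maximal interval $(\xi_0,\xi_1)$, and $h$ decreases there. If $\xi_1\in I$, then $h(\xi_1-)<0$, so no profile can start at $u(\xi_1-)$. Thus $u$ is continuous at $\xi_1$, and (a) extends the interval. This is a contradiction. The other statement is symmetric.

(c) Let $\Delta u=u(\xi+\Delta\xi)-u(\xi)$. By (2.2) and continuity,
$$(Df-\xi)\Delta u=o(|\Delta u|)+o(|\Delta\xi|),$$
while $h=0$ gives $\Delta\xi=\nabla\lambda_k\cdot\Delta u+o(|\Delta u|)$. Hence the direction of $\Delta u$ tends to $\pm r_k$, and $u'=r_k/(r_k\cdot\nabla\lambda_k)$. $\square$

**Proof of Proposition 2.5.** We show that $u$ is a constant or a rarefaction on each side of every point $\xi_*$. Compactness then gives finitely many waves. Two rarefactions that meet without a jump belong to the same family and form one arc. By symmetry, we consider only the left side.

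If $w=u(\xi_*-)$ is not sonic, apply Lemma 2.4(a). Otherwise normalize as above, so that $\xi_*=0$ and $w=0$. By the diameter condition and Lemma 2.2(a), Lemma 2.4 applies on a short interval $I=(-\delta,0)$.

If $h(\xi_0+)<0$ for some $\xi_0\in I$, then $u=0$ on $(\xi_0,0)$. This gives $h(\xi)=-\xi>0$ there, a contradiction. If $h(\xi-)>0$ at points arbitrarily close to $0$, then $u$ is constant on $I$. In the remaining case we can shrink $I$ so that $h(\xi-)\le0\le h(\xi+)$ throughout. Taking one-sided limits gives $h(\xi\pm)=0$ on $I$.

By (2.2), $c(\xi)=o(|\xi|)$ as $\xi\uparrow0$. Also $Y(0;\xi,0)=0$. Hence (A.2) gives, as $(\theta,\xi)\to0$,
$$\Lambda(\theta;\xi,c_2(\xi))=b\,\theta^p(1+o(1))+o(|\xi|),$$
$$\Lambda_\theta(\theta;\xi,c_2(\xi))=p\,b\,\theta^{p-1}(1+o(1))+O(|\xi|).$$
By the first estimate, every small zero $\theta$ of $\Lambda-\xi$ satisfies $|b||\theta|^p\ge|\xi|/2$. By the second, $\Lambda_\theta\ne0$ on each of the two intervals of small $\theta$ defined by this inequality. So $g_\theta$ has at most two small zeros, and genuine nonlinearity holds at them.

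A jump at $\xi\in I$ would join two critical points of $g$ on the same level. Rolle's theorem would give a third critical point between them. Thus, after shrinking $I$, the solution is continuous on $I$. It is a rarefaction by Lemma 2.4(c). $\square$

## Appendix B. Proof of Lemma 5.1

Choose a finite-dimensional $E\subset\mathcal F$ such that the derivative of $H(f+e,x)$ in $(e,x)$ is onto at $(f_0,0,x_0)$. It remains onto, at $e=0$, for $(f,x)$ in an open neighborhood $\mathcal O$ of $(f_0,x_0)$. Let $\mathcal N\subset\mathcal O$ be the product of a closed neighborhood of $f_0$ and a closed ball around $x_0$.

The conditions defining $Z_f$ are closed. Hence $Z_f$ is compact and depends upper semicontinuously on $f$. It follows that the sets $A_i=\{f:|Z_f|\ge1/i\}$ are closed. Here $|\cdot|$ is Lebesgue measure, and $\mathbb R^0$ has measure one.

Fix $f\in\mathcal F$. The set
$$\mathcal M=\{(e,x):(f+e,x)\in\mathcal O,\ H(f+e,x)=0\}$$
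is a $C^1$ manifold of dimension $\dim E+d_1-d_2\le\dim E+\ell$. By the Morse–Sard theorem [7], the critical values of the map $(e,x)\mapsto(e,\pi x)$ on $\mathcal M$ form a null set. Regularity $C^1$ suffices because of the dimension inequality.

At a regular point, $(D_xH,\pi)$ is onto. Indeed, any prescribed value of the linearization of $H$ is attained by some $(\delta e,\delta x)$. Subtracting a tangent vector of $\mathcal M$ makes $\delta e=0$ and gives $\pi\,\delta x$ any prescribed value.

Therefore $\{(e,d):d\in Z_{f+e}\}$ is null. By Fubini's theorem, each $A_i\cap(f+E)$ is null, so $\bigcup_iA_i$ is negligible. $\square$
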